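\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmks*}{Remarks}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\bilform}{\pair{\, ,}}

\title{Minuscule embeddings and their tensors: uniform proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

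\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the results of Gross and Garibaldi which classify the minuscule embeddings of $\SL_2$ and $\SL_3$ in a split simple group $G$, and which identify the stabilizer in $\Aut(G)$ of a minuscule $\SL_2$ with the group preserving a symplectic form and a quartic form. The classification follows, for all $\SL_n$ at once, from one ordering of the roots. The description of the stabilizer follows, for all $G$ at once, from one matrix coefficient of the adjoint representation.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the \emph{minuscule embeddings} $J \to G$ introduced by Gross and Garibaldi \cite{GG}. These are the embeddings of simple algebraic groups for which each composition factor of $\Lie(G)/\Lie(J)$ is a minuscule $J$-module, the trivial module being allowed. Equivalently, every weight of this quotient pairs to $0$ or $\pm 1$ with every coroot of $J$.

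As in \cite{GG}, we work over an arbitrary field $k$ of characteristic different from $2$ and $3$, and $G$ is split, simple and adjoint, of rank at least two. We prove the following.
\begin{itemize}
\item The minuscule embeddings $\SL_2 \to G$ form one conjugacy class, that of the highest root \cite[Th.~3.1]{GG}. Those of $\SL_3$ are obtained from the lowest root and a long simple root adjacent to it, cf.~\cite[\S8]{GG}. Both statements are cases of Theorem \ref{chain.thm}, which gives the $G(k)$-conjugacy classes for every $\SL_n$. See sections \ref{chains} and \ref{small}.
\item A minuscule $\SL_2$ determines a subspace $W$ of $\Lie(G)$ with an alternating form $\bilform$ and a quartic form $q$. The automorphisms of $G$ fixing the $\SL_2$ correspond exactly to the linear automorphisms of $W$ fixing both forms \cite[Th.~4.3]{GG}. We obtain this as an isomorphism of group schemes. See section \ref{tensors}.
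\end{itemize}
Only the standard structure theory of split reductive groups is assumed.

The principal simplification is in the second result. The proof in \cite{GG} treats types $A$ and $C$ separately, and for the other types quotes the determination of the stabilizer of $q$ in \cite{BGL} and \cite{Sp:e7}. The method of \cite{BGL} rests on a study of the orbits in $W$ \cite{Roe,Hel} and on Demazure's theorem on automorphisms of flag varieties. We use instead that $\bilform$ gives the multiplication in a Heisenberg subgroup of $G$, while $q(w)/24 - t^2$ is the restriction to that subgroup of a matrix coefficient of $G$. A linear map preserving both forms therefore acts on a faithful representation of $G$, and there it normalizes $G$.

In the classification, the gain is for $\SL_3$, which \cite{GG} reaches through a table of the centralizers of $\SL_2$ and their representations. For $\SL_2$ alone the conjugacy proof in \cite{GG} is a single paragraph, and ours specializes to essentially the same argument.

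As for related work: Vinberg \cite{Vin} classified minuscule embeddings of $\SL_3$ over $\C$ under the name of short $\SL_3$-structures. At the level of root systems, the parametrization by chains in Theorem \ref{chain.thm} is due to Oshima \cite[\S3]{Osh}; we prove it directly, along with the statement about groups over $k$. A uniform proof of the second result can also be assembled from the theory of ternary algebras and symplectic triple systems, for which see \cite{Fau} and \cite[\S2]{Eld}. One recovers a triple product from the two forms, identifies its enveloping Lie algebra, and passes from automorphisms of that algebra to automorphisms of $G$ by a theorem of Steinberg \cite{St:aut}. None of these three steps is needed here. The function $q(w)/24 - t^2$ is not new: up to normalization it defines the ``light cone'' of G\"unaydin, Koepsell and Nicolai \cite[\S2.2]{GKN}, and it governs the Bruhat decomposition in \cite[\S1.7]{Fra}. Recovering a representation from a matrix coefficient is a classical device, familiar from the Gelfand--Naimark--Segal and Borel--Weil constructions. Over $\C$, Fu and Hwang \cite{FH} describe adjoint varieties by translation-invariant spaces of polynomials on a Heisenberg group.

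\section{Generalities}

Fix a split maximal torus $T$ of $G$ and a system of positive roots, with highest root $\beta$. The character group of $T$ is the root lattice $Q$. We regard $G$ as a closed subgroup of $\GL(\g)$, where $\g = \Lie(G)$. The following facts can be found in \cite{Bor}, \cite{Bou} and \cite{St:lec}.
\begin{enumerate}
\item[(G1)] Every split torus is $G(k)$-conjugate into $T$, and the Weyl group has representatives in $G(k)$. Two dominant cocharacters of $T$ that are conjugate in $G$ are equal.
\item[(G2)] The root subgroup of $\alpha$ is $\exp(\ad \g_\alpha)$. If $\alpha$, $\delta$ and $\alpha + \delta$ are roots, then $[\g_\alpha, \g_\delta] = \g_{\alpha+\delta}$, the structure constant being $\pm1$, $\pm2$ or $\pm3$. For each positive root $\alpha \ne \beta$ there is a simple root $\delta$ such that $\alpha + \delta$ is a root.
\item[(G3)] The root $\beta$ is long. If $\gamma$ is long, then $\pair{\alpha, \gamma^\vee} \in \{0, \pm 1\}$ for all roots $\alpha \ne \pm\gamma$. (When there is one root length, all roots count as long.)
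\end{enumerate}

A coroot of $\SL_n$ acts on $\mathfrak{sl}_n$ with the weights $2$ and $-2$ once each, and otherwise with weights $0$ and $\pm 1$. So an embedding $\iota \colon \SL_n \to G$ is minuscule exactly when
\begin{equation} \label{min}
\parbox{0.8\textwidth}{each coroot of $\SL_n$ acts on $\g$ with the weights $2$ and $-2$ once each, and with all other weights in $\{0, \pm 1\}$.}
\end{equation}
We call any homomorphism satisfying \eqref{min} \emph{minuscule}.

For a root $\gamma$ and a nonzero $E \in \g_\gamma$, there is a unique $F \in \g_{-\gamma}$ with $[[E,F],E] = 2E$. The usual homomorphism $\iota_E \colon \SL_2 \to G$ is given by
\begin{equation} \label{root.hom}
\begin{pmatrix} 1 & t \\ 0 & 1 \end{pmatrix} \mapsto \exp(t \ad E), \qquad
\begin{pmatrix} 1 & 0 \\ t & 1 \end{pmatrix} \mapsto \exp(t \ad F),
\end{equation}
and its restriction to the diagonal torus is $\gamma^\vee$.

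\begin{lemma} \label{sl2.lem}
A minuscule homomorphism $\iota \colon \SL_2 \to G$ that sends the diagonal torus into $T$ equals $\iota_E$ for some root vector $E$.
\end{lemma}

\begin{proof}
Let $E, F \in \g$ be the images of the matrix units $e_{12}, e_{21}$. Write $\iota \left( \begin{smallmatrix} 1 & t \\ 0 & 1 \end{smallmatrix} \right) = \sum t^i D_i$ with $D_i \in \End(\g)$. Since $D_i$ raises weights by $2i$, it vanishes for $i > 2$. Also $D_1 = \ad E$, and the group law gives $2D_2 = D_1^2$. The same applies to $F$, so $\iota$ is given by \eqref{root.hom}. In particular $E \ne 0$, as $\iota$ is nontrivial. By \eqref{min}, the spaces of weight $2$ and $-2$ are opposite root spaces for $T$. They contain $E$ and $F$, and $[[E,F],E] = 2E$.
\end{proof}

\section{$A_{n-1}$ case: Minuscule embeddings of $\SL_n$} \label{chains}

Let $n \ge 2$. A \emph{chain} is a sequence of roots $C = (\gamma_1, \ldots, \gamma_{n-1})$ such that $\gamma_1 = -\beta$, the other $\gamma_i$ are simple, and $(\pair{\gamma_i, \gamma_j^\vee})$ is the Cartan matrix of type $A_{n-1}$ in its usual order. Thus it is a subdiagram of type $A_{n-1}$ of the extended Dynkin diagram, with the affine vertex at one end. Write $\beta = \sum m_\delta \delta$ in terms of the simple roots, and put
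\[
d(C) = \gcd \{ m_\delta \mid \delta \notin C \}.
\]

The roots of a chain are long. The subsystem they generate is closed, because a root that is the sum of two long roots is the reflection of one in the other. Its root subgroups therefore generate a split group of type $A_{n-1}$. A choice of nonzero vectors $E_i \in \g_{\gamma_i}$ pins the simply connected cover of this group, and so gives a homomorphism $\SL_n \to G$ whose restriction to the $i$-th diagonal block $\SL_2$ is $\iota_{E_i}$. We say that such a homomorphism is \emph{attached to} $C$. It is minuscule by (G3).

\begin{theorem} \label{chain.thm}
Each minuscule homomorphism $\SL_n \to G$ is $G(k)$-conjugate to one attached to a chain, and the chain is uniquely determined. The conjugacy classes belonging to a chain $C$ form a principal homogeneous space for $k^\times / k^{\times d(C)}$.
\end{theorem}

\begin{proof}
Conjugate the image of the diagonal torus into $T$. By Lemma \ref{sl2.lem}, the restriction to the $i$-th block is $\iota_{E_i}$ with $E_i$ in some root space $\g_{\gamma_i}$. The weight of $\gamma_j^\vee$ on $E_i$ can be computed in $\SL_n$, so $(\pair{\gamma_i, \gamma_j^\vee})$ is the Cartan matrix of type $A_{n-1}$. Put
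\[
c_i(x) = -\pair{x, \gamma_i^\vee} \qquad \text{for $x \in Q$.}
\]
By \eqref{min}, the minimum of $c_i$ on the roots is $-2$, and it is attained only at $\gamma_i$. Order $Q$ lexicographically by $c_1, \ldots, c_{n-1}$, followed by further linear forms to break ties. After conjugating by the Weyl group, we may assume that this order defines the given positive roots.

Now $\gamma_1$ is the least root, so $\gamma_1 = -\beta$. For $i \ge 2$, the root $\gamma_i$ is the least of the roots satisfying
\begin{equation} \label{lead}
c_1 = \cdots = c_{i-2} = 0, \qquad c_{i-1} = 1.
\end{equation}
In particular it is positive. If it were a sum of two positive roots, one of the two would satisfy \eqref{lead} and be smaller than $\gamma_i$. Hence $\gamma_i$ is simple. Since the blocks generate $\SL_n$, our homomorphism is attached to the chain $(\gamma_i)$.

Suppose next that $g \in G(k)$ conjugates a homomorphism attached to $C$ into one attached to $C'$. For any chain and any simple root $\delta$, the first nonzero term of $c_1(\delta), \ldots, c_{n-1}(\delta)$, if there is one, is positive. So the cocharacter
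\begin{equation} \label{cochar}
\mu_m = -\sum_i m^{n-1-i} \gamma_i^\vee
\end{equation}
is dominant for large integers $m$. By (G1), it is the same for $C$ and $C'$ for all large $m$, whence $C = C'$.

It follows that $g$ lies in the Levi subgroup $Z$ centralizing all the $\gamma_i^\vee$. This group acts on each line $\g_{\gamma_i}$ by a character. Since $Z(k)$ is generated by $T(k)$ and by root subgroups, on which characters are trivial, we may take $g \in T(k)$. It remains to find the orbits of $T(k)$ on the tuples $(E_i)$. The simple roots identify $T$ with a product of copies of $\mathbb{G}_m$, so we can move $E_2, \ldots, E_{n-1}$ to prescribed vectors. The elements of $T(k)$ fixing these vectors multiply $E_1$ by $\prod_{\delta \notin C} t_\delta^{-m_\delta}$ with arbitrary $t_\delta \in k^\times$, that is, by an arbitrary element of $k^{\times d(C)}$.
\end{proof}

\section{$A_1$ and $A_2$ cases: Conjugacy classes and centralizers} \label{small}

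For $n = 2$ or $3$, a minuscule homomorphism is an embedding unless $G = \PGL_n$. Indeed, the center of $\SL_n$ has prime order, and each nonzero minuscule weight is nontrivial on it. If the center acts trivially on $\g$, then every root outside the subsystem generated by the chain is orthogonal to that subsystem, and by irreducibility there are no such roots.

\begin{cor} \label{small.cor}
\textup{(a)} Every minuscule embedding $\SL_2 \to G$ is $G(k)$-conjugate to $\iota_E$, for any given nonzero $E \in \g_\beta$.

\textup{(b)} There is no minuscule embedding $\SL_3 \to G$ if $G$ has type $A_2$ or $C_\ell$ with $\ell \ge 2$. In the other types, the minuscule embeddings are the conjugates of those attached to $(-\beta, \alpha)$, where $\alpha$ is a simple root not orthogonal to $\beta$. There are two $G(k)$-conjugacy classes in type $A_\ell$ with $\ell \ge 3$, exchanged by the graph automorphism. In type $G_2$ the classes form a principal homogeneous space for $k^\times/k^{\times 3}$. In every other type there is one class.
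\end{cor}

\begin{proof}
For $n = 2$ the only chain is $(-\beta)$. Here $d = 1$, because $\beta$ is conjugate to a simple root and so is indivisible in $Q$. Hence there is one class, and it contains $\iota_E$ by (G3). For $n = 3$ the chains correspond to the long simple roots $\alpha$ adjacent to $-\beta$. These roots and the integers $d$ are read off from \cite[Plates I--IX]{Bou}; see the left half of Table \ref{tab}.
\end{proof}

\begin{table}[hbt]
\renewcommand*{\arraystretch}{1.25}
\[
\begin{array}{cccc|cc}
G & \alpha & m_\delta \text{ for } \delta \ne \alpha & d & H \text{ for } \SL_2 & H \text{ for } \SL_3 \\ \hline
A_\ell\ (\ell \ge 3) & \alpha_1 \text{ or } \alpha_\ell & 1, \ldots, 1 & 1 & A_{\ell-2} & A_{\ell-3} \\
B_\ell\ (\ell \ge 3) & \alpha_2 & 1, 2, \ldots, 2 & 1 & A_1 + B_{\ell-2} & B_{\ell-3} \\
C_\ell\ (\ell \ge 2) & \text{none} & & & C_{\ell-1} & \\
D_\ell\ (\ell \ge 4) & \alpha_2 & 1, 2, \ldots, 2, 1, 1 & 1 & A_1 + D_{\ell-2} & D_{\ell-3} \\
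G_2 & \alpha_2 & 3 & 3 & A_1 & \emptyset \\
F_4 & \alpha_1 & 3, 4, 2 & 1 & C_3 & A_2 \\
E_6 & \alpha_2 & 1, 2, 3, 2, 1 & 1 & A_5 & A_2 + A_2 \\
E_7 & \alpha_1 & 2, 3, 4, 3, 2, 1 & 1 & D_6 & A_5 \\
E_8 & \alpha_8 & 2, 3, 4, 6, 5, 4, 3 & 1 & E_7 & E_6
\end{array}
\]
\caption{The chains $(-\beta, \alpha)$, and the root systems of the centralizers $H$} \label{tab}
\end{table}

The chain also gives the centralizer $H$ of the embedding. The Levi subgroup $Z$ acts on $\g_{\gamma_i}$ and $\g_{-\gamma_i}$ by inverse characters, so by \eqref{root.hom} the group $H$ is the common kernel of these characters. It is therefore the product of the derived group of $Z$ and the group $H \cap T$, whose character group is $Q / \sum \Z \gamma_i$. Since $Z$ is the centralizer of the dominant cocharacter \eqref{cochar} for large $m$, the Dynkin diagram of $H$ is what remains of the extended diagram after deleting the chain and its neighbors. This is the right half of Table \ref{tab}.

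The multiplicity space of the standard representation of $\SL_n$ in $\g$ is, as an $H$-module, the sum of the root spaces on which $(\gamma_1^\vee, \ldots, \gamma_{n-1}^\vee)$ has weights $(1, 0, \ldots, 0)$. Thus the root data and weights of the centralizers and representations in \cite[Tables 1 and 2]{GG} are consequences of the classification. So is \cite[Figure 1]{GG}: outside type $A$, the cocharacter $2\beta^\vee - \alpha^\vee$ of $\SL_3$ takes the value $1$ on the simple roots adjacent to $\alpha$, and $0$ on the others.

\section{$A_1$ case: The stabilizer of the invariant tensors} \label{tensors}

Fix a minuscule embedding $\iota \colon \SL_2 \to G$. By Corollary \ref{small.cor} we may take $\iota = \iota_E$, with $E \in \g_\beta$ and $F \in \g_{-\beta}$. The weight spaces of $\beta^\vee$ grade $\g$ as $\g_{-2} \oplus \cdots \oplus \g_2$, where $\g_{-2} = kF$ and $\g_2 = kE$. On $W = \g_1$ there are forms $\bilform$ and $q$ defined by
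\[
[w, w'] = \pair{w, w'} E, \qquad (\ad w)^4 F = q(w) E.
\]
Let $M$ be the subgroup scheme of $\Aut(G)$ fixing $\iota$. It preserves the grading and fixes $E$ and $F$, so it acts on $W$ and preserves both forms.

\begin{theorem} \label{stab.thm}
The action on $W$ is an isomorphism of $M$ onto the subgroup scheme of $\GL(W)$ that preserves $\bilform$ and $q$.
\end{theorem}

This can be checked after extending scalars, so we assume that $k$ is algebraically closed. Below, $R$ is a commutative $k$-algebra. (A reader interested only in $k$-points may take $R = k$.)

Put $\fu = W \oplus kE$, and for $x, y \in \fu_R$ set
\[
e^x = \sum_{i=0}^4 \frac{(\ad x)^i}{i!}, \qquad x * y = x + y + \tfrac12 [x,y].
\]
Any product of five operators from $\ad \fu_R$ is zero, and $[\fu, [\fu, \fu]] = 0$. Through degree four, the Campbell--Hausdorff formula is an identity over $\Z[1/6]$, so it gives
\begin{equation} \label{law}
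e^x e^y = e^{x * y}.
\end{equation}
Every $x$ is a $*$-product of multiples of root vectors in $\fu$. Hence $e^x \in G(R)$ by (G2), and $U = \{ e^x \mid x \in \fu \}$ is the group generated by the root subgroups of positive degree.

Let $\lambda \colon \g \to k$ be the coefficient of $E$ with respect to the grading. Since $[E,F]$ acts as the identity on $W$, we have $(\ad w)^2 [E,F] = -[w,w] = 0$ for $w \in W_R$. Also $(\ad E)^2 F = -2E$. Expanding $e^{w + tE} = e^w e^{tE}$, we find
\begin{equation} \label{coeff}
\lambda(e^{w + tE} F) = \frac{q(w)}{24} - t^2.
\end{equation}
Let $L$ be the $G$-submodule of $\g$ generated by $F$.

\begin{lemma} \label{cell.lem}
\textup{(a)} The vectors $uF$ with $u \in U$ span $L$, and the linear forms $\lambda \circ u$ span $\g^*$.

\textup{(b)} The homomorphism $G \to \GL(L)$ is a closed embedding.

\textup{(c)} The group $G(k)$ is generated by $U$ and $\iota(\SL_2(k))$.
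\end{lemma}

\begin{proof}
We first note that every nonzero $G$-submodule of $\g$ contains $E$. Such a submodule is an ideal and a sum of $T$-weight spaces. It contains a root space, since the roots generate $Q$ and so no nonzero element of $\Lie(T)$ kills all the root spaces. By the action of the Weyl group it contains a positive root space, and then by (G2) it contains $\g_\beta$.

(a) Let $P$ be the parabolic subgroup with Lie algebra $\g_{-2} \oplus \g_{-1} \oplus \g_0$. It stabilizes the lines $kF$ and $k\lambda$, and the big cells $UP$ and $PU$ are dense in $G$. So $UF$ and $GF$ have the same span, and so do $\lambda \circ U$ and $\lambda \circ G$. The common kernel of the forms in $\lambda \circ G$ is a submodule not containing $E$, hence is zero.

(b) The Lie algebra of the kernel is a submodule of $\g$. It does not contain $E$, as $[E,F] \ne 0$, so it is zero. The kernel is therefore \'etale and normal, hence central, hence trivial.

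(c) The Weyl element of $\SL_2$ conjugates $U$ to the opposite unipotent group $U^-$. The subgroup generated by $U$ and $U^-$ is normalized by the centralizer of $\beta^\vee$, so it is a nontrivial normal subgroup of the simple group $G(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab.thm}]
We will use twice that $G(k)$ is schematically dense in $G_R$: an element of $k[G] \otimes R$ vanishing on $G(k)$ is zero, as one sees by expanding it in a $k$-basis of $R$.

For $\theta \in M(R)$, write $\theta_*$ for its action on $\g_R$. Then
\begin{equation} \label{natural}
\theta(e^x) = \theta_* \, e^x \, \theta_*^{-1} = e^{\theta_* x} \qquad \text{for $x \in \fu_R$.}
\end{equation}
If $\theta_*$ is the identity on $W_R$, then $\theta$ fixes $U$ as well as $\iota$. By Lemma \ref{cell.lem}(c) it fixes $G(k)$, so $\theta = 1$. This proves injectivity.

Now let $\phi \in \GL(W_R)$ preserve the two forms, and extend it to $\fu_R$ by $\phi E = E$. It respects the product $*$ because it preserves $\bilform$, and it preserves the function \eqref{coeff} because it preserves $q$. By \eqref{law},
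\[
\lambda(e^{\phi y} e^{\phi x} F) = \lambda(e^y e^x F) \qquad \text{for all $x, y \in \fu_R$.}
\]
By Lemma \ref{cell.lem}(a), the forms $\lambda \circ e^y$ separate the points of $L_R$. So for $r_i \in R$, we have $\sum r_i e^{x_i} F = 0$ if and only if $\sum r_i e^{\phi x_i} F = 0$. As the vectors $e^x F$ span $L_R$, there is a unique $\Phi \in \GL(L_R)$ such that
\[
\Phi(e^x F) = e^{\phi x} F \qquad \text{for all $x \in \fu_R$.}
\]
From \eqref{law} we obtain the following equality of operators on $L_R$:
\begin{equation} \label{conj}
\Phi \, e^x \, \Phi^{-1} = e^{\phi x}.
\end{equation}

In particular $\Phi$ commutes with every $e^{tE}$. It also commutes with $\beta^\vee(s)$ for $s \in k^\times$, since
\[
\beta^\vee(s) \, e^{w + tE} F = s^{-2} e^{sw + s^2 tE} F.
\]
Thus the components of $\Phi \in \End(L) \otimes R$ in a $k$-basis of $R$ are fixed by a Borel subgroup of $\SL_2$. They are then fixed by $\SL_2$, because the orbit map of each one factors through a morphism from $\mathbb{P}^1$ to the affine space $\End(L)$, which is constant.

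View $G$ as a closed subgroup of $\GL(L)$ by Lemma \ref{cell.lem}(b). Conjugation by $\Phi$ fixes $\iota$ and sends $U$ into $G(R)$. By Lemma \ref{cell.lem}(c) it sends $G(k)$ into $G(R)$, and by density it sends $G_R$ into itself. The same holds for $\Phi^{-1}$, which is the operator attached to $\phi^{-1}$. So conjugation by $\Phi$ is an element $\theta$ of $M(R)$. For $w \in W_R$, equations \eqref{natural} and \eqref{conj} give $e^{\theta_* w} = e^{\phi w}$ in $G(R)$. Since $e^w [E,F] = [E,F] - w$, we conclude that $\theta_* w = \phi w$.
\end{proof}

\begin{rmks*}
(i): The proof does not ask whether $q$ vanishes, as it does in type $C$, or is a multiple of a square, as it is in type $A$. Nor does it require $\g$ to be simple, so it covers $\PGL_m$ when the characteristic divides $m$.

(ii): Theorem \ref{stab.thm} remains true for a non-split form of $G$ with a minuscule $\SL_2$, since it can be checked over an algebraic closure. By Galois descent, the $k$-forms of the pair $(G, \iota)$ correspond bijectively to those of the triple $(W, \bilform, q)$, both being classified by $H^1(k, M)$. This is the correspondence used for twisting in \cite[\S\S5--6]{GG}.
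\end{rmks*}

\end{document}
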